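\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\B{\mathcal{B}}
\newcommand\D{\mathcal{D}}
\newcommand\one{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of homogenization for the cubic NLS]{A short proof of homogenization for the cubic nonlinear Schr\"odinger equation on $\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ntekoume's theorem on global existence, scattering and homogenization for
$$i \partial_t u_n +\Delta u_n=g(nx) |u_n|^2 u_n$$
with arbitrary data in $L^2(\mathbb R^2)$. Beyond the Strichartz estimates and Dodson's theorem for the limiting equation, it consists of one contraction argument, global in time, and one application of dominated convergence. The proof also shows that Ntekoume's sufficient condition on $g$ is necessary.
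\end{abstract}

\maketitle

\section{Introduction}

Given a coupling function $g\in L^\infty(\R^2)$, possibly complex-valued, and a constant $\bar g\geq 0$, we compare the Cauchy problem
\begin{equation}\label{NLSn}\tag{$NLS_n$}
\begin{cases}
i \partial_t u_n +\Delta u_n=g(nx) |u_n|^2 u_n\\
u_n(0)=u_0 \in L^2(\R^2)
\end{cases}
\end{equation}
for large $n$ with its constant coefficient counterpart
\begin{equation}\label{NLS}\tag{$NLS$}
\begin{cases}
i \partial_t u +\Delta u=\bar g |u|^2 u\\
u(0)=u_0.
\end{cases}
\end{equation}
In optical terms, the question is whether a laser beam can distinguish a Kerr medium with very fine structure from a uniform one.

Where $g$ is negative the nonlinearity is focusing, and solutions may blow up; see Merle \cite{Merle} and Rapha\"el and Szeftel \cite{RS}. Global existence for \eqref{NLSn} is therefore part of the problem. For couplings that oscillate periodically in time, Cazenave and Scialom \cite{CS} proved convergence to the averaged equation in the $H^1$-subcritical range, and deduced global existence when the limiting solution decays suitably. The spatial problem above was solved by Ntekoume \cite{N}, whose method was carried over to the quintic equation on the line by Meng, Song and Zhang \cite{MSZ}. In \cite{HN}, Harrop-Griffiths and Ntekoume used conservation laws to treat couplings given by random measures on the line, for $H^1$ data and bounded time intervals.

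The purpose of this paper is to give a simpler proof of the main result of \cite{N}, which reads as follows.

\begin{theorem}[Ntekoume, \cite{N}]\label{main}
Assume that $g\in L^\infty(\R^2)$ and $\bar g\geq 0$ satisfy
\begin{equation}\label{hyp}
\lim_{n\to \infty}\|(-\Delta +1)^{-1}(g(nx)-\bar g)\|_{L^\infty (|x|\leq R)}=0\quad\text{for all } R>0,
\end{equation}
and let $u_0\in L^2(\R^2)$. For all large $n$, the problem \eqref{NLSn} has exactly one global solution $u_n$, and there are $u_n^\pm\in L^2(\R^2)$ with
$$\lim_{t\to\pm\infty}\|u_n(t)-e^{it\Delta}u_n^\pm\|_{L^2(\R^2)}=0.$$
These solutions converge to the solution $u$ of \eqref{NLS}:
\begin{equation}\label{conv}
\lim_{n\to \infty}\|u_n-u \|_{L^4_{t,x}(\R\times \R^2)}=0.
\end{equation}
\end{theorem}

\begin{remark}\label{more}
We also obtain $u_n\to u$ in $L^q_tL^r_x(\R\times\R^2)$ for each admissible pair $(q,r)$, and $u_n^\pm$ converge in $L^2$ to the scattering states of $u$.
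\end{remark}

\begin{remark}
The dilation structure of the coupling is never used. The proof applies word for word when $g(nx)$ is replaced by any bounded sequence in $L^\infty(\R^2)$ that converges to $\bar g$ in the sense of distributions.
\end{remark}

We keep the strategy of \cite{N}: we regard $u$ as an approximate solution of \eqref{NLSn}, whose error becomes small after the Duhamel integration because the oscillations of the coupling are non-resonant. What changes is the way both halves of this strategy are carried out.

In \cite{N}, the error is estimated by decomposing $u$ in frequency. High frequencies are controlled through persistence of regularity and stability for \eqref{NLS}. At low frequencies, a resolvent identity and an integration by parts produce six terms, each of which is localized in space and estimated separately. Here we use nothing about $|u|^2u$ except that it lies in $L^{4/3}_{t,x}$. The error is linear in this function, so by density we may replace it with $\one_I(t)\phi(x)$. The time integral is then explicit on the Fourier side, and dominated convergence applies. Approximating the forcing term in this way is familiar from averaging in time; see \cite{CS}. The general principle that a Duhamel integral can turn weak convergence of coefficients into strong convergence of solutions appears already in the work of Ball, Marsden and Slemrod \cite{BMS}.

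To pass from a small error to a true solution, \cite{N} follows the scheme of \cite{TVZ}: local well-posedness, a short-time perturbation lemma, and an induction over time intervals on which $u$ is small. We retain the subdivision of time but build it into the norm, using a discrete form of Bielecki's exponential weight \cite{Bielecki}. The Duhamel map is then a contraction near $u$ on the whole time axis, and a single estimate gives existence, uniqueness and stability.

The only nonlinear result that we quote concerns the limiting equation. It is an input to \cite{N} as well, and it cannot be avoided: for $g\equiv\bar g$, Theorem~\ref{main} asserts global existence and scattering for \eqref{NLS}.

\begin{theorem}[Dodson, \cite{Dodson}]\label{dodson}
For every $\bar g\geq0$ and $u_0\in L^2(\R^2)$, the problem \eqref{NLS} has a global solution $u$, and $u\in L^4_{t,x}(\R\times\R^2)$.
\end{theorem}

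Dodson treats $\bar g=1$. The case $\bar g>0$ reduces to this one on multiplying $u$ by $\sqrt{\bar g}$, and the case $\bar g=0$ is the linear Strichartz estimate.

Section 2 fixes notation. The contraction argument is in Section 3, and the error estimate that completes the proof is in Section 4. Section 5, which is not needed for Theorem~\ref{main}, shows that \eqref{hyp} is necessary and revisits the examples of \cite{N}.

\section{Preliminaries}

Our Fourier transform is $\hat \phi(\xi)=\frac{1}{2\pi}\int_{\R^2}e^{-ix\cdot\xi}\phi(x)\,dx$, which is unitary on $L^2(\R^2)$. Spacetime norms are taken over $\R\times\R^2$ unless another set is indicated. We write
$$g_n(x)=g(nx),\qquad F(z)=|z|^2z,\qquad \D f(t)=\int_0^te^{i(t-s)\Delta}f(s)\,ds,$$
and denote the Duhamel map of \eqref{NLSn} by
$$\Phi_n(v)=e^{it\Delta}u_0-i\D\bigl(g_nF(v)\bigr).$$
Since $|F(z)-F(z')|\leq(|z|+|z'|)^2|z-z'|$, H\"older's inequality gives
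\begin{equation}\label{holder}
\|F(v)-F(w)\|_{L^{4/3}(\Omega)}\leq\bigl(\|v\|_{L^4(\Omega)}+\|w\|_{L^4(\Omega)}\bigr)^2\|v-w\|_{L^4(\Omega)}
\end{equation}
for every measurable $\Omega\subset\R\times\R^2$. We use the same notion of solution as \cite{N}.

\begin{definition}[Solution]
A solution of \eqref{NLSn} on an interval $I\ni0$ is a function $v\in C(I;L^2_x)\cap L^4_{\mathrm{loc}}(I;L^4_x)$ such that $v=\Phi_n(v)$ on $I$. It is global if $I=\R$. Solutions of \eqref{NLS} are defined likewise, with $\bar g$ in place of $g_n$.
\end{definition}

A pair $(q,r)$ is called admissible if $\frac1q+\frac1r=\frac12$ and $2<q\leq\infty$. For the following estimates, see \cite{Strichartz} and \cite[Theorem 2.3.3]{Cazenave}.

\begin{lemma}[Strichartz estimates]\label{strichartz}
For each admissible pair $(q,r)$ there is a constant $C_q$ such that
$$\|e^{it\Delta}\phi\|_{L^q_tL^r_x}\leq C_q\|\phi\|_{L^2}\quad\text{and}\quad \|\D f\|_{L^q_tL^r_x}\leq C_q\|f\|_{L^{4/3}_{t,x}}$$
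for all $\phi\in L^2(\R^2)$ and $f\in L^{4/3}_{t,x}$. Moreover, $\D f\in C(\R;L^2_x)$.
\end{lemma}

In particular, $\Phi_n$ maps $L^4_{t,x}$ into $L^4_{t,x}\cap C(\R;L^2_x)$. Hence any fixed point of $\Phi_n$ in $L^4_{t,x}$ is a global solution of \eqref{NLSn}.

\section{Well-posedness and stability}

Fix $\delta>0$ so small that
\begin{equation}\label{delta}
C_4\|g\|_{L^\infty}(4\delta)^2\leq\tfrac14.
\end{equation}
To a partition $0=T_0<T_1<\dots<T_J=\infty$ we associate the sets
$$\Omega_j=\{(t,x):T_{j-1}\leq|t|<T_j\},\qquad 1\leq j\leq J,$$
and the norm
$$\|v\|_*=\max_{1\leq j\leq J}2^{-j}\|v\|_{L^4(\Omega_j)}.$$
This is an equivalent norm on $L^4_{t,x}$, since
\begin{equation}\label{equiv}
\|v\|_*\leq\|v\|_{L^4_{t,x}}\leq2^{J+1}\|v\|_*.
\end{equation}
We call the partition \emph{adapted} to $v$ if $\|v\|_{L^4(\Omega_j)}\leq\delta$ for all $j$. Every $v\in L^4_{t,x}$ has an adapted partition, because $T\mapsto\int_{-T}^T\|v(t)\|_{L^4_x}^4\,dt$ is continuous, nondecreasing and bounded.

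\begin{lemma}[Contraction]\label{contraction}
If $\|v\|_{L^4(\Omega_j)}\leq2\delta$ and $\|w\|_{L^4(\Omega_j)}\leq2\delta$ for all $j$, then for every $n$,
$$\|\Phi_n(v)-\Phi_n(w)\|_*\leq\tfrac12\|v-w\|_*.$$
\end{lemma}

\begin{proof}
The values of $\D f$ on $\Omega_j$ depend only on the values of $f$ on $\Omega_1\cup\dots\cup\Omega_j$. Thus Lemma~\ref{strichartz}, \eqref{holder} and \eqref{delta} give
\begin{align*}
\|\Phi_n(v)-\Phi_n(w)\|_{L^4(\Omega_j)}
&\leq C_4\|g\|_{L^\infty}\sum_{k=1}^j\|F(v)-F(w)\|_{L^{4/3}(\Omega_k)}\\
&\leq\frac14\sum_{k=1}^j2^k\|v-w\|_*\leq2^{j-1}\|v-w\|_*.\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Uniqueness and stability]\label{stability}
\leavevmode
\begin{enumerate}
\item On any interval $I\ni0$, the problem \eqref{NLSn} has at most one solution.
\item For every $u\in L^4_{t,x}$ there are $\varepsilon,C>0$, independent of $n$, with the following property. If $\|\Phi_n(u)-u\|_{L^4_{t,x}}\leq\varepsilon$, then \eqref{NLSn} has a global solution $u_n$, which scatters in both time directions and obeys
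$$\|u_n-u\|_{L^4_{t,x}}\leq C\|\Phi_n(u)-u\|_{L^4_{t,x}}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $I$ is compact. Extend two solutions $v,w$ by zero outside $I$, and take a partition adapted to $|v|+|w|$. Since $v-w=\one_I(t)\,(\Phi_n(v)-\Phi_n(w))$, Lemma~\ref{contraction} gives $\|v-w\|_*\leq\frac12\|v-w\|_*$. Hence $v=w$.

(2) Take a partition adapted to $u$, and set
$$\varepsilon=2^{-J-1}\delta,\qquad\B=\{v\in L^4_{t,x}:\|v-u\|_*\leq2\varepsilon\}.$$
Every $v\in\B$ has $\|v\|_{L^4(\Omega_j)}\leq\delta+2^{j+1}\varepsilon\leq2\delta$, so Lemma~\ref{contraction} applies to any two elements of $\B$. In particular, for $v\in\B$,
\begin{equation}\label{ball}
\|\Phi_n(v)-u\|_*\leq\tfrac12\|v-u\|_*+\|\Phi_n(u)-u\|_*\leq2\varepsilon.
\end{equation}
Thus $\Phi_n$ is a contraction of the complete metric space $\B$ into itself, and has a fixed point $u_n$. Taking $v=u_n$ in \eqref{ball} yields $\|u_n-u\|_*\leq2\|\Phi_n(u)-u\|_*$. By \eqref{equiv}, the stated bound holds with $C=2^{J+2}$.

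Finally, for $t_1<t_2$ of the same sign, Lemma~\ref{strichartz} applied to $\one_{[t_1,t_2]}g_nF(u_n)$ gives
$$\|e^{-it_2\Delta}u_n(t_2)-e^{-it_1\Delta}u_n(t_1)\|_{L^2}\leq C_\infty\|g\|_{L^\infty}\|u_n\|^3_{L^4([t_1,t_2]\times\R^2)}.$$
As $u_n\in L^4_{t,x}$, the limits $u_n^\pm=\lim_{t\to\pm\infty}e^{-it\Delta}u_n(t)$ exist in $L^2$; that is, $u_n$ scatters.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to see that the solution of \eqref{NLS} is almost a fixed point of $\Phi_n$. This follows from a fact about the linear equation.

\begin{lemma}\label{averaging}
Let $h_n$ be a bounded sequence in $L^\infty(\R^2)$ such that
\begin{equation}\label{weak}
\lim_{n\to\infty}\int_{\R^2}h_n\phi\,dx=0\quad\text{for all }\phi\in C_c^\infty(\R^2).
\end{equation}
Then for every $f\in L^{4/3}_{t,x}$ we have $\D(h_nf)\to0$ in $L^\infty_tL^2_x$ and in $L^4_{t,x}$.
\end{lemma}

\begin{proof}
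By Lemma~\ref{strichartz}, the linear operators $f\mapsto\D(h_nf)$ are bounded from $L^{4/3}_{t,x}$ to $L^\infty_tL^2_x$, uniformly in $n$. It is therefore enough to prove the first convergence for a set of $f$ whose span is dense. We take $f(t,x)=\one_I(t)\phi(x)$, where $I$ is an interval of length at most $1$ and $\phi\in C_c^\infty(\R^2)$.

The points of $I$ lying between $0$ and $t$ form an interval $I_t$, possibly empty, and
$$\bigl|\widehat{\D(h_nf)}(t,\xi)\bigr|=\Bigl|\int_{I_t}e^{is|\xi|^2}\,ds\Bigr|\,\bigl|\widehat{h_n\phi}(\xi)\bigr|\leq\min\{1,2|\xi|^{-2}\}\,\bigl|\widehat{h_n\phi}(\xi)\bigr|.$$
By Plancherel's theorem,
$$\|\D(h_nf)\|_{L^\infty_tL^2_x}^2\leq\int_{\R^2}\min\{1,4|\xi|^{-4}\}\,\bigl|\widehat{h_n\phi}(\xi)\bigr|^2\,d\xi.$$
The weight is integrable on $\R^2$, and $|\widehat{h_n\phi}(\xi)|\leq\|h_n\|_{L^\infty}\|\phi\|_{L^1}$ is bounded uniformly in $n$ and $\xi$. Moreover, $\widehat{h_n\phi}(\xi)\to0$ for each $\xi$, by \eqref{weak} with the test function $e^{-ix\cdot\xi}\phi(x)$. The integral therefore tends to zero by dominated convergence.

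The second convergence follows from the first. Indeed, for any $f\in L^{4/3}_{t,x}$, H\"older's inequality gives
$$\|\D(h_nf)\|_{L^4_{t,x}}\leq\|\D(h_nf)\|_{L^\infty_tL^2_x}^{1/4}\|\D(h_nf)\|_{L^3_tL^6_x}^{3/4},$$
and the last factor is bounded by Lemma~\ref{strichartz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sequence $h_n=g_n-\bar g$ is bounded in $L^\infty(\R^2)$. It satisfies \eqref{weak}, because for $\phi\in C_c^\infty(\R^2)$ the hypothesis \eqref{hyp} gives
$$\int_{\R^2} h_n\phi\,dx=\int_{\R^2}\bigl[(-\Delta+1)^{-1}h_n\bigr]\,(-\Delta+1)\phi\,dx\to0.$$
Let $u\in L^4_{t,x}$ be the solution provided by Theorem~\ref{dodson}. Then $F(u)\in L^{4/3}_{t,x}$ and $u=e^{it\Delta}u_0-i\D(\bar gF(u))$, so by Lemma~\ref{averaging},
$$\Phi_n(u)-u=-i\D\bigl(h_nF(u)\bigr)\to0\quad\text{in }L^4_{t,x}.$$
Theorem~\ref{stability} now shows that for large $n$ there is a unique global solution $u_n$, that it scatters, and that \eqref{conv} holds.
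\end{proof}

\begin{proof}[Proof of Remark \ref{more}]
Subtracting the two Duhamel formulas, we find
\begin{equation}\label{difference}
u_n-u=-i\D\bigl(g_n[F(u_n)-F(u)]\bigr)-i\D\bigl(h_nF(u)\bigr).
\end{equation}
By \eqref{conv} and \eqref{holder}, $F(u_n)\to F(u)$ in $L^{4/3}_{t,x}$. Lemmas~\ref{strichartz} and~\ref{averaging} then show that $u_n-u$ is bounded in each admissible norm and tends to zero in $L^\infty_tL^2_x$. Given an admissible $(q,r)$, interpolation between $(\infty,2)$ and an admissible pair $(q_0,r_0)$ with $2<q_0<q$ gives convergence in $L^q_tL^r_x$. Lastly, $u$ has scattering states $u^\pm$ for the same reason as $u_n$, and $\|u_n^\pm-u^\pm\|_{L^2}\leq\|u_n-u\|_{L^\infty_tL^2_x}$.
\end{proof}

\section{Applications}

The hypothesis \eqref{hyp} entered the proof only through \eqref{weak}. In fact, each of the two conditions characterizes the couplings that homogenize.

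\begin{theorem}\label{characterization}
For $g\in L^\infty(\R^2)$ and $\bar g\geq0$, the following are equivalent:
\begin{enumerate}
\item[(a)] condition \eqref{hyp} holds;
\item[(b)] $g_n\to\bar g$ in the weak-$*$ topology of $L^\infty(\R^2)$;
\item[(c)] the conclusions of Theorem~\ref{main} hold for every $u_0\in L^2(\R^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h_n=g_n-\bar g$. As this sequence is bounded, (b) may be tested on any family with dense span in $L^1(\R^2)$. In particular, (b) is equivalent to \eqref{weak}, and Section 4 shows that (a)$\Rightarrow$(b)$\Rightarrow$(c).

Assume (b). We have $(-\Delta+1)^{-1}h_n=K*h_n$, where $K\in L^1(\R^2)$ is the Bessel kernel. These functions tend to zero pointwise by (b), and they are equicontinuous because translation is continuous in $L^1$. So they tend to zero locally uniformly, which is (a).

Assume (c), and take $u_0(x)=e^{-|x|^2}$. By weak-$*$ sequential compactness, (b) will follow if every weak-$*$ limit $h$ of a subsequence of $h_n$ is zero. From \eqref{conv} and \eqref{difference} we get $\D(h_nF(u))\to0$ in $L^4_{t,x}$. Along the subsequence, Lemma~\ref{averaging} gives $\D((h_n-h)F(u))\to0$. Hence $\D(hF(u))=0$, and applying $i\partial_t+\Delta$ shows that $hF(u)=0$. Thus $hu=0$ almost everywhere. Since $u\in C(\R;L^2_x)$, it follows that $hu_0=0$, and so $h=0$.
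\end{proof}

For the examples of \cite{N}, condition (b) is quick to check. In each case we assume that the mean value $\bar g$ is nonnegative.

\subsection{Periodic and quasi-periodic functions}
A finite sum $g(x)=\sum_\xi c_\xi e^{i\xi\cdot x}$ with frequencies $\xi\in\R^2$ satisfies (b) with $\bar g=c_0$, by the Riemann--Lebesgue lemma. Weak-$*$ convergence to the mean value passes to uniform limits, so it holds for continuous quasi-periodic functions and indeed for all Bohr almost periodic functions. If $g$ is merely bounded and periodic with respect to a lattice, counting period cells gives $\int_Q(g_n-\bar g)\,dx=O(1/n)$ for each square $Q$. This also implies (b).

\subsection{Alloy-type models}
Let $g(x)=\sum_{k\in\Z^2}X_k\psi(x-k)$, where the $X_k$ are independent random variables with $\E X_k=0$ and $|X_k|\leq1$, and where
$$A=\Bigl\|\sum_{k\in\Z^2}|\psi(\cdot-k)|\Bigr\|_{L^\infty}<\infty.$$
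Then $\|g\|_{L^\infty}\leq A$ and $\|\psi\|_{L^1}\leq A$. For a square $Q$, the numbers $c_{n,k}=\int_Q\psi(nx-k)\,dx$ obey $|c_{n,k}|\leq An^{-2}$ and $\sum_k|c_{n,k}|\leq A|Q|$. By independence,
$$\E\sum_{n\geq1}\Bigl|\int_Qg_n\,dx\Bigr|^2\leq\sum_{n\geq1}\sum_{k\in\Z^2}|c_{n,k}|^2\leq A^2|Q|\sum_{n\geq1}n^{-2}<\infty.$$
Almost surely, then, $\int_Qg_n\,dx\to0$ for all squares $Q$ with rational vertices, and (b) holds with $\bar g=0$.

\end{document}
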